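\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\Com}{\mathcal C}
\newcommand{\Nul}{\mathcal N}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[The commutant of the adjoint center]{When the commutant of the adjoint
center is the center of the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a Banach lattice with topologically full center $Z(X)$, and let
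$Z^*(X)$ be the algebra of adjoints of central operators. Duru, Kitover and
Orhon showed that the commutant of $Z^*(X)$ can be larger than $Z(X^*)$, and
asked for which $X$ the two are equal. We prove that equality is equivalent
to a convexified form of Lozanovskii's factorization theorem, and also to a
condition on convex subsets of $X$. In general the commutant consists of
regular operators, and $Z(X^*)$ is its order continuous part. We then show
that no criterion in terms of isomorphic invariants or forbidden sublattices
is possible. Equality holds for a Banach function space on $[0,1]$ with the
Fatou property that contains every such space as a sublattice and is
isomorphic to one for which equality fails. The same space disproves the
converse of the norm-density theorem of Duru, Kitover and Orhon. Finally, we
give an explicit Dedekind complete sequence lattice for which equality holds
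if and only if there is no rapid ultrafilter. For this lattice the question
cannot be decided in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach lattice and $Z(X)$ its ideal center, the commutative
algebra of operators $S$ such that $|Sx|\le\kappa|x|$ for some $\kappa$ and
all $x\in X$. Put $Z^*(X)=\{S^*:S\in Z(X)\}$, and let
$\Com(X)=(Z^*(X))^{\com}$ be its commutant in $L(X^*)$. Adjoints of central
operators are central, so
\begin{equation}\label{e:inclusion}
Z(X^*)\subseteq\Com(X).
\end{equation}
We say that \emph{equality holds for $X$} if the two sides of
\eqref{e:inclusion} coincide.

Arenson proved that equality holds when $X$ has a topological order
unit~\cite[Theorem~9.11(1)]{AAK}. The same conclusion was stated
in~\cite{AAK} for every $X$ with a topologically full center. That statement
was later listed as open in~\cite[Remark~4]{Or}, and it has now been
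disproved by Duru, Kitover and Orhon~\cite{DKO}, whose counterexample is a
Marcinkiewicz space carrying Dixmier traces. They also related the failure of
equality to module maps between disjoint bands of $X^*$, and proved equality
for Orlicz spaces and for all $X$ such that
\begin{equation}\label{e:D}
P\theta\in\overline{\{S^*\theta:\ S\in Z(X)\}}\quad\text{for all
$\theta\in X^*_+$ and all band projections $P$ of $X^*$}
\end{equation}
\cite[Proposition~6.7, Theorems~7.9 and~6.8]{DKO}. Their Problem~8.1 asks for
a characterization of equality among lattices with topologically full center,
and whether \eqref{e:D} is necessary. In this paper we answer both questions.

For $x\in X_+$ let $J_x$ be the closed ideal generated by $x$, and for
$\varphi\in X^*$ put
\[
\pi_x(\varphi)=\inf\Bigl\{\sum_{i=1}^n\|S_ix\|\,\|\varphi_i\|:\
\varphi=\sum_{i=1}^nS_i^*\varphi_i,\ \ S_i\in Z(X),\ \varphi_i\in X^*,\
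n\in\N\Bigr\}.
\]
We say that a set $C\subseteq X$ \emph{imitates} $x$ if for every finite
$G\subseteq Z(X)$ and every $\varepsilon>0$ there is $z\in C$ with
$\|Sz\|\le\|Sx\|+\varepsilon$ for all $S\in G$.

\begin{introthm}\label{t:char}
For a Banach lattice $X$ with topologically full center the following are
equivalent:
\begin{enumerate}[(a)]
\item equality holds for $X$;
\item $\pi_x(\varphi)=\varphi(x)$ for all $x\in X_+$ and $\varphi\in X^*_+$;
\item $\pi_x(\varphi)=0$ whenever $x\in X_+$, $\varphi\in X^*_+$ and
$\varphi(x)=0$;
\item for every $x\in X_+$, every convex set that imitates $x$ is at distance
zero from $J_x$.
\end{enumerate}
\end{introthm}

Lozanovskii's theorem~\cite{Lo} says that for a positive integral functional
on a function space, $\varphi(x)$ is the infimum of $\|gx\|\,\|\varphi/g\|$
over positive weights $g$. Condition (b) is the same identity for arbitrary
functionals, with bounded weights and several summands. Condition (d) does
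not mention the dual. It shows in a few lines that equality fails for
$\ell^\infty(L^1)$ (Example~\ref{ex:mixed}).

The next theorem describes the commutant whether or not equality holds. Part
(b) is a corrected form of the statement in~\cite{AAK}.

\begin{introthm}\label{t:structure}
Let $X$ have a topologically full center.
\begin{enumerate}[(a)]
\item Every $T\in\Com(X)$ is regular, $|T|\in\Com(X)$, and
$\|\,|T|\,\|=\|T\|$.
\item An operator $T\in\Com(X)$ is central if and only if it is order
continuous.
\item If $X$ is $\sigma$-Dedekind complete, then
$\Com(X)=Z(X^*)\oplus\Nul(X)$ for a closed two-sided ideal $\Nul(X)$ of
$\Com(X)$, defined in \eqref{e:N} below.
\end{enumerate}
\end{introthm}

Many properties of Banach lattices, such as reflexivity or order continuity
of the dual norm, are characterized by forbidding certain subspaces or
sublattices. One would like such a theorem in place of Theorem~\ref{t:char}.
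Our main construction shows that there is none.

\begin{introthm}\label{t:universal}
There is a Banach function space $\X$ on $[0,1]$ with the Fatou property for
which equality holds and which has the following properties.
\begin{enumerate}[(a)]
\item Every Banach function space on $[0,1]$ with the Fatou property is
lattice isometric to a closed sublattice of $\X$.
\item $\X$ is linearly isomorphic to a Banach function space $\Y$ on $[0,1]$
with the Fatou property for which equality fails. Each of $\X$, $\Y$ is
lattice isometric to a sublattice of the other that is the range of a
positive contractive projection.
\item $\X$ does not satisfy \eqref{e:D}.
\end{enumerate}
Moreover, every Banach lattice is lattice isometric to a closed sublattice of
a Banach lattice with topologically full center for which equality holds.
\end{introthm}

The space is $\X=\ell^\infty(F)$, where $F$ is an enlargement of $L^2(L^1)$
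in which two exponents compete. Every vector of $F$ can be cut into $m$
pieces as small as they would be in $L^{3/2}$, along a coordinate reserved
for that vector. Averaging over many vectors removes this gain, so the
elements of $\X^{**}$ produced by $\Nul(\X)$ still behave as in $L^2$. No
nonzero bounded operator can reconcile the two.

Even for a single explicit lattice, the answer may depend on set theory.

\begin{introthm}\label{t:indep}
For the Dedekind complete Banach lattice $E\subseteq\R^{\N\times\N}$ defined
in Section~\ref{s:indep}, equality holds if and only if there is no rapid
ultrafilter on $\N$. Thus equality fails for $E$ under the continuum
hypothesis and holds in Laver's model; it is independent of ZFC.
\end{introthm}

Theorems~\ref{t:char} and~\ref{t:structure} are proved in
Sections~\ref{s:char} and~\ref{s:structure}, by duality arguments and two
theorems of Arenson. We construct $F$ in Section~\ref{s:F} and prove
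Theorem~\ref{t:universal} in Section~\ref{s:universal}.
Section~\ref{s:indep} contains the proof of Theorem~\ref{t:indep}, and
Section~\ref{s:problems} lists some remaining questions.

\section{Preliminaries}\label{s:prelim}

We use real scalars. Equality holds for $X$ if and only if it holds for its
complexification, as one sees by taking real and imaginary parts of
operators. Our references for Banach lattices are~\cite{AB,MN}. A
\emph{Banach function space} on a probability space is an ideal $X$ of $L^0$
with a complete lattice norm and $L^\infty\subseteq X\subseteq L^1$. It has
the \emph{Fatou property} if $0\le f_n\uparrow f$ a.e.\ and $\|f_n\|\le1$
imply $f\in X$ and $\|f\|\le1$. The center of a function space or an ideal of
sequences consists of the multiplications by bounded functions $g$, and we
write $g\varphi$ for the functional $y\mapsto\varphi(gy)$.

\subsection{The center}
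For $S,R\in Z(X)$ we have $|Sx|=|S||x|$,
$\|S\|=\min\{\kappa:|S|\le\kappa I\}$, and $(S\wedge R)x=Sx\wedge Rx$ for
$x\ge0$; see~\cite[Section~3.1]{MN}. The center is \emph{topologically full}
if $Z(X)x$ is dense in $J_{|x|}$ for every $x$. This is the case when $X$ is
$\sigma$-Dedekind complete~\cite{Or}. If the center is topologically full,
then truncation at $\pm I$ shows that
\begin{equation}\label{e:full}
|y|\le u\ \Longrightarrow\ y=\lim_nS_nu\ \text{ for some $S_n\in Z(X)$ with
$|S_n|\le I$},
\end{equation}
and one can take $S_n\ge0$ if $y\ge0$.

\subsection{Closed ideals}
If $J$ is a closed ideal of $X$, then $J^\perp$ is a band in $X^*$.
Restriction to $J$ is a lattice isometry of $(J^\perp)^d$ onto $J^*$, and it
carries $S^*$ to $(S|_J)^*$ for $S\in Z(X)$; see the proof
of~\cite[Proposition~6.1]{DKO}. For $u\in X_+$ we have
$J_u^\perp=\{\varphi:|\varphi|(u)=0\}$. Put $B_u=(J_u^\perp)^d$ and let $P_u$
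be the band projection onto $B_u$. Then
\[
(P_u\varphi)(y)=\sup_n\varphi(y\wedge nu)\qquad(\varphi\ge0,\ y\ge0),
\]
$P_u\varphi$ agrees with $\varphi$ on $J_u$, and $P_u\le P_v$ if $u\le v$.
Hence $X^*_\sigma=\bigcup_{u\ge0}B_u$ is an ideal of $X^*$. We define
\begin{equation}\label{e:N}
\Nul(X)=\{T\in\Com(X):\ T=0\text{ on }X^*_\sigma\}.
\end{equation}

\begin{lemma}\label{l:quotient}
Let $J$ be a closed ideal of $X$. If equality holds for $X$, then it holds
for $X/J$. If $X$ has a topologically full center, then so does $X/J$.
\end{lemma}

\begin{proof}
Identify $(X/J)^*$ with the band $J^\perp$, and let $P$ be the band
projection onto it. Each $S\in Z(X)$ induces a central operator on $X/J$
whose adjoint is $S^*|_{J^\perp}$. So if $T\in\Com(X/J)$, then
$TP\in\Com(X)$, and $T$ is central if $TP$ is. The second assertion holds
because the quotient map takes principal ideals onto principal ideals.
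\end{proof}

\subsection{Two theorems of Arenson}

\begin{theorem}[{\cite[Theorem~9.11(1)]{AAK}}]\label{t:A1}
Equality holds for every Banach lattice with a topological order unit.
\end{theorem}

\begin{theorem}[{\cite[Theorem~9.12]{AAK}}]\label{t:A2}
Let $X$ have a topologically full center, and let $T\in L(X^*)$. If
$(T\varphi)(x)=0$ whenever $x\ge0$, $\varphi\ge0$ and $\varphi(x)=0$, then
$T$ is central.
\end{theorem}

In its general form, quoted in~\cite[Remark~1]{Or}, the second theorem says
that an operator on the dual of a Banach $C(K)$-module is given by an element
of $C(K)^{**}$ if it leaves every weak$^*$-closed submodule invariant. Take
$C(K)=Z(X)$. The weak$^*$-closed submodules are then the annihilators of
closed ideals, which $T$ leaves invariant by hypothesis, and the image of
$Z(X)^{**}$ is $Z(X^*)$~\cite[Corollary~2]{Or}.

\section{The characterization}\label{s:char}

In this section $X$ has a topologically full center and $x\in X_+$. Clearly
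$\pi_x$ is a seminorm on $X^*$ and $\pi_x(\varphi)\le\|x\|\,\|\varphi\|$. We
regard $X$ as a sublattice of $X^{**}$.

\begin{proposition}\label{p:formula}
For every $\varphi\in X^*$,
\[
\pi_x(\varphi)=\max\{(T\varphi)(x):\ T\in\Com(X),\ \|T\|\le1\}.
\]
\end{proposition}

\begin{proof}
If $T\in\Com(X)$, $\|T\|\le1$ and $\varphi=\sum S_i^*\varphi_i$, then
\[
(T\varphi)(x)=\sum(T\varphi_i)(S_ix)\le\sum\|S_ix\|\,\|\varphi_i\|.
\]
Conversely, by the Hahn--Banach theorem there is $\xi\in X^{**}$ with
$\xi(\varphi)=\pi_x(\varphi)$ and $|\xi(\psi)|\le\pi_x(\psi)$ for all $\psi$.
Since $\pi_x(S^*\psi)\le\|Sx\|\,\|\psi\|$, we have $\|S^{**}\xi\|\le\|Sx\|$
for $S\in Z(X)$. Hence $Sx\mapsto S^{**}\xi$ is well defined and extends to a
contraction $\Theta:J_x\to X^{**}$ with $\Theta Sy=S^{**}\Theta y$.

For $\psi\in X^*$ let $T\psi$ be the unique element of $B_x$ such that
$(T\psi)(y)=(\Theta y)(\psi)$ for $y\in J_x$. Then $T$ is linear and
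$\|T\|\le1$. The functionals $TS^*\psi$ and $S^*T\psi$ lie in $B_x$, and both
take the value $(\Theta Sy)(\psi)$ at $y\in J_x$. So they are equal, and
$T\in\Com(X)$. Finally $(T\varphi)(x)=\xi(\varphi)=\pi_x(\varphi)$.
\end{proof}

\begin{lemma}\label{l:imitate}
Let $\varphi\in X^*$.
\begin{enumerate}[(a)]
\item If $C$ imitates $x$, then $\inf_{z\in C}\varphi(z)\le\pi_x(\varphi)$.
\item If $0<t<\pi_x(\varphi)$, then $\{z:\varphi(z)>t\}$ imitates $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\varphi=\sum S_i^*\varphi_i$ and $\varepsilon>0$, then some $z\in C$
satisfies
$\varphi(z)=\sum\varphi_i(S_iz)\le\sum(\|S_ix\|+\varepsilon)\|\varphi_i\|$.

(b) Otherwise there are $S_1=I,S_2,\dots,S_n\in Z(X)$ and $\varepsilon>0$
such that, with $c_i=\|S_ix\|+\varepsilon$, we have $\varphi(z)\le t$
whenever $\|S_iz\|\le c_i$ for all $i$. Give $X^n$ the norm
$\max_i\|y_i\|/c_i$. The functional $(S_1z,\dots,S_nz)\mapsto\varphi(z)$ has
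norm at most $t$ on a subspace of $X^n$. A norm preserving extension gives
$\varphi=\sum S_i^*\varphi_i$ with $\sum c_i\|\varphi_i\|\le t$, so
$\pi_x(\varphi)\le t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
(a)$\Rightarrow$(b). A central contraction $T$ satisfies $T\le I$. So for
$\varphi\ge0$ the maximum in Proposition~\ref{p:formula} is attained at
$T=I$.

(b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) follows from
Proposition~\ref{p:formula} and Theorem~\ref{t:A2}.

(c)$\Rightarrow$(d). By (c), $\pi_x$ vanishes on the band $J_x^\perp$. If a
nonempty convex set $C$ is at positive distance from $J_x$, then the
separation theorem gives $\varphi\in J_x^\perp$ with $\inf_C\varphi>0$. By
Lemma~\ref{l:imitate}(a), $C$ does not imitate $x$.

(d)$\Rightarrow$(c). If $\varphi\in J_x^\perp$ and $\pi_x(\varphi)>t>0$, then
the convex set $\{z:\varphi(z)>t\}$ imitates $x$, and its distance from $J_x$
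is at least $t/\|\varphi\|$.
\end{proof}

\begin{example}\label{ex:mixed}
Equality fails for $\ell^\infty(L^1[0,1])$. Let $x=(1,1,\dots)$ and let $C$
be the convex hull of the sequences $(n1_{A_n})_n$ with $|A_n|=1/n$. Given
finitely many bounded multipliers $g=(g_n)$, Lyapunov's convexity theorem
provides sets $A_n$ with $|A_n|=1/n$ and $n\int_{A_n}|g_n|=\int_0^1|g_n|$ for
each of them. Hence $C$ imitates $x$. On the other hand, if $z\in C$, then
$\|z_n\|_1=1$ and the support of $z_n$ has measure $O(1/n)$. So $\|z-y\|\ge1$
whenever $|y|$ is at most a multiple of $x$, and condition (d) fails.
\end{example}

\section{The structure of the commutant}\label{s:structure}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
(a) The map $T\mapsto\Theta=T^*|_X$ is an isometric order isomorphism of
$L(X^*)$ onto $L(X,X^{**})$, and $T\in\Com(X)$ means that
$\Theta S=S^{**}\Theta$ for all $S\in Z(X)$. Let $T\in\Com(X)$ and
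$|y|\le x$. By \eqref{e:full},
\[
|\Theta y|=\lim_n|S_n^{**}\Theta x|\le|\Theta x|.
\]
So $\Theta$ is order bounded, and the Riesz--Kantorovich formula gives
$|\Theta|x=|\Theta x|$ for $x\ge0$. It follows that
$\|\,|\Theta|\,\|=\|\Theta\|$, and that
$|\Theta|Sx=|S^{**}\Theta x|=S^{**}|\Theta|x$ for $S\ge0$ and $x\ge0$. The
operator on $X^*$ corresponding to $|\Theta|$ is therefore the modulus of
$T$, lies in $\Com(X)$, and has norm $\|T\|$.

(b) Central operators are order continuous. Conversely, let $T\in\Com(X)$ be
an order continuous contraction, and let $x\ge0$, $\varphi\ge0$,
$\varphi(x)=0$. The functional $\xi=T^*x$ on $X^*$ is order continuous. So it
belongs to the band generated by $X$ in $X^{**}$~\cite[Section~1.4]{MN}, and
\[
|\xi|(\varphi)=\sup_{y\in X_+}(|\xi|\wedge y)(\varphi).
\]
Fix $y\ge0$ and $n\in\N$, put $u=y+nx$, and choose $0\le S\le I$ with
$\|Su-y\|\le1/n$. Then $n\|Sx\|\le\|Su\|\le\|y\|+1$ and
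$0\le(I-S)y\le(I-S)u=nx+(y-Su)$. Also
$\|S^{**}|\xi|\,\|=\|S^{**}\xi\|=\|T^*Sx\|\le\|Sx\|$. Hence
\[
(|\xi|\wedge y)(\varphi)\le|\xi|(S^*\varphi)+\varphi((I-S)y)
\le\frac{\|y\|+2}{n}\,\|\varphi\|.
\]
Letting $n\to\infty$ we get $|\xi|(\varphi)=0$, so $(T\varphi)(x)=0$. By
Theorem~\ref{t:A2}, $T$ is central.

(c) Let $X$ be $\sigma$-Dedekind complete and $T\in\Com(X)$.

\emph{Step 1: $T$ is central on $X^*_\sigma$.} Let $v\ge0$. Every positive
$R\in Z(J_v)$ extends to a central operator on $X$, given on $X_+$ by
$y\mapsto\sup_nR(y\wedge nv)$. Indeed, this map is at most $\|R\|y$, it
agrees with $R$ on $J_v$, and it is additive because
\[
(y+y')\wedge nv\le y\wedge nv+y'\wedge nv\le(y+y')\wedge2nv.
\]
Consequently the operator $P_vT|_{B_v}$, transferred to $J_v^*$, belongs to
$\Com(J_v)$. By Theorem~\ref{t:A1} it is central, so
$|P_vT\varphi|\le\|T\|\,|\varphi|$ for $\varphi\in B_v$. If $\varphi\in B_u$
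and $x\ge0$, then with $v=u+x$ we get
$|T\varphi|(x)=|P_vT\varphi|(x)\le\|T\|\,|\varphi|(x)$. Thus
\begin{equation}\label{e:local}
|T\varphi|\le\|T\|\,|\varphi|\qquad(\varphi\in X^*_\sigma).
\end{equation}
In particular $X^*_\sigma$ is invariant under $\Com(X)$, so $\Nul(X)$ is a
closed two-sided ideal.

\emph{Step 2: the decomposition.} For $\varphi\in X^*$ and $x\in X$ put
$(T_0\varphi)(x)=(TP_u\varphi)(x)$, where $u\ge|x|$. If $v\ge u$, then
$(P_v-P_u)\varphi\in X^*_\sigma\cap J_u^\perp$, so by \eqref{e:local} the
value does not depend on $u$. The expression is therefore bilinear, and
$|(T_0\varphi)(x)|\le\|T\|\,|\varphi|(|x|)$. Hence $T_0\in Z(X^*)$, and
clearly $T-T_0\in\Nul(X)$. Finally, if $A\in Z(X^*)\cap\Nul(X)$, then
$(A\varphi)(x)=(P_{|x|}A\varphi)(x)=(AP_{|x|}\varphi)(x)=0$, so $A=0$.
\end{proof}

\begin{remark}
By (a) and (b), equality holds if the center is topologically full and $X^*$
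has order continuous norm. By (c), it holds if $X$ is $\sigma$-Dedekind
complete and $X^*=X^*_\sigma$.
\end{remark}

\section{The space $F$}\label{s:F}

Put $m=2^{48}$, and give $\Omega=\{1,\dots,m\}^\N$ the uniform product
probability. In this section $L^1$ means $L^1(\Omega\times[0,1])$. Let $F_0$
be the mixed norm space on $\Omega\times[0,1]$ with
\[
\|f\|_0=\Bigl(\int_\Omega\Bigl(\int_0^1|f(\omega,s)|\,ds\Bigr)^2d\omega
\Bigr)^{1/2}.
\]
We shall enlarge $F_0$ by the range of a positive operator.

\subsection{A positive operator}
Let $\nu$ be the product of counting measure and the above probability on
$\N\times\Omega$. We write points of this space as $(k,a)$, and $\|u\|_p$ for
the norm of $L^p(\nu)$. A function $u(k,a)$ is \emph{elementary of order $N$}
if it vanishes for all large $k$ and depends only on $k,a_1,\dots,a_N$. A set
is elementary if its indicator is. We fix two sequences.
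\begin{enumerate}[(1)]
\item A dense sequence $(b_k)$ in the positive part of the unit ball of
$F_0$, such that $b_k$ depends only on $s,\omega_1,\dots,\omega_{k-1}$.
\item Elementary sets $Q_l\subseteq\{1,\dots,l\}\times\Omega$ of order $l-1$
with $\nu(Q_l)\le2$, such that every elementary set of measure at most $2$
equals $Q_l$ for infinitely many $l$.
\end{enumerate}
These exist because $F_0$ is separable, functions of finitely many
coordinates are dense in it, and there are only countably many elementary
sets. The restrictions on the indices are met by inserting zero functions and
empty sets into the enumerations.

Consider the nonnegative factors
\[
r_l(k,a;\omega)=1+\tfrac13\,1_{Q_l}(k,a)\bigl(m1_{\{a_l=\omega_l\}}-1\bigr).
\]
Each $r_l$ has mean $1$ in the variable $a_l$, and also in the variable
$\omega_l$. For $u$ elementary of order $N$ define
\[
(Vu)(\omega,s)=\int u(k,a)\,b_k(\omega,s)\prod_{l=1}^Nr_l(k,a;\omega)\,
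d\nu(k,a).
\]
This does not change if $N$ is increased, since $r_1,\dots,r_N$ do not depend
on $a_{N+1}$. So $V$ is linear and positive, and
$V1_{\{k\}\times\Omega}=b_k$.

If $u$ has order $l$, let $u^c$ be the function of order $l-1$ obtained by
setting $a_l=c$, and let $\bar u=\frac1m\sum_cu^c$. Integration in $a_l$
gives
\begin{equation}\label{e:recursion}
Vu=V\bar u+\tfrac13V\bigl(1_{Q_l}(u^c-\bar u)\bigr)\quad\text{on the set }
\{\omega_l=c\}.
\end{equation}
Thus the coordinate $a_l$ is transmitted to $\omega_l$ only on a set of
bounded measure. This is the reason for the $L^2$ estimate below, which is in
the spirit of the inequality of Schramm and Steif for algorithms of low
revealment~\cite{SS}.

\begin{lemma}\label{l:V}
$V$ extends to a positive contraction $L^1(\nu)\to L^1$, and
\[
\|Vu\|_0\le\|u\|_1+\|u\|_2\qquad(u\in L^1(\nu)\cap L^2(\nu)).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the $L^1$ bound.} Fix $(k,a)$. Then $r_l=1$ for $l<k$, while
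for $l\ge k$ the factor $r_l$ is a function of $\omega_l$ alone with mean
$1$. Since $b_k$ does not depend on $\omega_k,\omega_{k+1},\dots$, the
integral of $b_k\prod r_l$ is $\|b_k\|_{L^1}\le1$. Hence
$\|Vu\|_{L^1}\le\|u\|_1$.

\emph{Step 2: the $L^2$ bound.} Put $(Wu)(\omega)=\int_0^1(Vu)(\omega,s)\,ds$.
We have $|Vu|\le V|u|$, and elementary functions are dense in
$L^1(\nu)\cap L^2(\nu)$. So it suffices to prove
\begin{equation}\label{e:W}
\|Wu\|_{L^2(\Omega)}\le\|u\|_1+\|u\|_2
\end{equation}
for all real elementary $u$. We use induction on the order $N$. If $N=0$,
then $Vu=\sum_ku(k)b_k$, so $\|Wu\|_{L^2(\Omega)}\le\|u\|_1$.

Let $N\ge1$. For $0\le l\le N$ let $u_l$ be the average of $u$ over
$a_{l+1},\dots,a_N$, and put $d_l=u_l-u_{l-1}$. Then $u=u_0+\sum_{l=1}^Nd_l$,
$\sum\|d_l\|_2^2\le\|u\|_2^2$, and $\|Wu_0\|_{L^2(\Omega)}\le\|u\|_1$. Since
$\bar d_l=0$, formula \eqref{e:recursion} gives
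\[
Wd_l=\tfrac13\sum_{c=1}^m1_{\{\omega_l=c\}}w_c,\qquad
w_c=W(1_{Q_l}d_l^c).
\]
On $Q_l$ we have $k\le l$, so $w_c$ depends only on
$\omega_1,\dots,\omega_{l-1}$. Also $\sum_cw_c=0$. Therefore the $Wd_l$ are
martingale differences, and in particular they are orthogonal. By the
induction hypothesis and $\nu(Q_l)\le2$,
\[
\|w_c\|_{L^2(\Omega)}\le\|1_{Q_l}d_l^c\|_1+\|d_l^c\|_2
\le(\sqrt2+1)\|d_l^c\|_2\le3\|d_l^c\|_2 .
\]
Hence
\[
\|Wd_l\|_{L^2(\Omega)}^2=\frac1{9m}\sum_c\|w_c\|_{L^2(\Omega)}^2
\le\frac1m\sum_c\|d_l^c\|_2^2=\|d_l\|_2^2 .
\]
So $\|W(u-u_0)\|_{L^2(\Omega)}\le\|u\|_2$, and \eqref{e:W} follows.
\end{proof}

\subsection{The space}
For $u\in L^1(\nu)\cap L^{3/2}(\nu)$ put $\|u\|_*=\|u\|_1+\|u\|_{3/2}$. Let
$F$ consist of the measurable functions $f$ on $\Omega\times[0,1]$ for which
\[
\|f\|=\inf\{\|g\|_0+\|u\|_*:\ |f|\le g+Vu,\ g\ge0,\ u\ge0\}
\]
is finite. This is a lattice norm, and
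\begin{equation}\label{e:between}
\|f\|_{L^1}\le\|f\|\le\|f\|_0 .
\end{equation}
The three norms agree on functions of $s$ alone. So $L^1[0,1]$ is a closed
sublattice of $F$, and integration over $\Omega$ is a positive contractive
projection onto it.

We repeatedly separate small values from large ones, as in estimates for sums
of independent random variables~\cite{JS}. For $u\ge0$ write
$u'=u1_{\{u\le1\}}$, $u''=u-u'$ and $\tau(u)=\int u^{3/2}\,d\nu$. Then
$\|u'\|_2^2\le\tau(u)$, and so, by Lemma~\ref{l:V},
\begin{equation}\label{e:split}
\|Vu'\|_0\le\|u\|_1+\tau(u)^{1/2},\qquad
\nu\{u''\ne0\}\le\|u''\|_1\le\tau(u).
\end{equation}

\begin{lemma}\label{l:fatou}
$F$ is a Banach function space with the Fatou property.
\end{lemma}

\begin{proof}
Completeness follows from the Fatou property~\cite[Chapter~1]{BS}. So let
$0\le f_n\uparrow f$ with $\|f_n\|<1$; we show that $\|f\|\le1$. Choose
$g_n,u_n\ge0$ with $f_n\le g_n+Vu_n$ and $\|g_n\|_0+\|u_n\|_*<1$. Both
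inequalities persist if $(g_n,u_n)$ is replaced by a convex combination of
later pairs. By reflexivity of $L^{3/2}(\nu)$ and Mazur's theorem we may thus
assume that $u_n\to u$ in $L^{3/2}(\nu)$ and a.e. Then $u\in L^1(\nu)$ by
Fatou's lemma.

Put $v_n=(u_n-u)^+=u_n-u_n\wedge u$. Then $\tau(v_n)\to0$, and
$\|v_n\|_1=\|u_n\|_1-\|u\|_1+o(1)$ by dominated convergence. With
$h_n=g_n+Vv_n'$ we have $f_n\le Vu+h_n+Vv_n''$. By \eqref{e:split},
\[
\|h_n\|_0\le\|g_n\|_0+\|u_n\|_1-\|u\|_1+o(1)\le1-\|u\|_*+o(1),
\]
and $Vv_n''\to0$ in $L^1$. Passing to a subsequence, $Vv_n''\to0$ a.e. Hence
$f\le Vu+h$ with $h=\liminf h_n$, and $\|h\|_0\le1-\|u\|_*$ by Fatou's lemma.
\end{proof}

\subsection{Two estimates}
The first estimate cuts a single vector into small pieces.

\begin{proposition}\label{p:cut}
Let $x\in F_+$ with $\|x\|<1$. There is $l\in\N$ such that
\[
\|1_{\{\omega_l=c\}}x\|\le16\,m^{-2/3}\qquad(c=1,\dots,m).
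\]
\end{proposition}

\begin{proof}
Let $x\le g+Vu$ with $g,u\ge0$ and $\|g\|_0+\|u\|_*<1$. By \eqref{e:split},
$\|g+Vu'\|_0\le2$ and $\nu\{u''\ne0\}<1$. So we can choose $k\in\N$ and an
elementary $w\ge0$ with $\nu\{w\ne0\}\le1$, $\|w\|_*\le1$ and
\[
\|g+Vu'-2b_k\|_0+\|u''-w\|_*\le m^{-2/3}.
\]
(To find $w$, approximate $u''$ from below by a simple function, and then
approximate its level sets by elementary sets.) The elementary function
$v=2\cdot1_{\{k\}\times\Omega}+w$ satisfies $\|v\|_*\le5$ and
$\nu\{v\ne0\}\le2$, and $x\le Vv+h$ with $h\ge0$, $\|h\|\le m^{-2/3}$.

Choose $l$ larger than the order of $v$ such that $Q_l=\{v\ne0\}$, and put
$v_c=v1_{\{a_l=c\}}$. By \eqref{e:recursion}, on $\{\omega_l=c\}$ we have
\[
Vv_c=\tfrac1mVv+\tfrac13\bigl(1-\tfrac1m\bigr)Vv\ge\tfrac13Vv .
\]
Hence $1_{\{\omega_l=c\}}x\le3Vv_c+h$. It remains to note that
$\|v_c\|_*=m^{-1}\|v\|_1+m^{-2/3}\|v\|_{3/2}\le5m^{-2/3}$.
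\end{proof}

The second estimate says that, in the limit, the supremum of many vectors is
controlled by $F_0$ alone.

\begin{proposition}\label{p:sup}
Let $z_1,\dots,z_n\in F_+$ with $\|z_i\|<1$. There are $g,h\ge0$ with
\[
\tfrac1n(z_1\vee\dots\vee z_n)\le g+h,\qquad\|g\|_0\le2,\qquad
\|h\|\le2n^{-1/3}.
\]
\end{proposition}

\begin{proof}
Let $z_i\le g_i+Vu_i$ with $g_i,u_i\ge0$ and $\|g_i\|_0+\|u_i\|_*<1$. Put
$u=\frac1n\bigvee u_i$. Since $V$ is positive,
$\frac1n\bigvee z_i\le\frac1n\sum g_i+Vu$. Moreover
$\|u\|_1\le\frac1n\sum\|u_i\|_1$ and
$\tau(u)\le n^{-3/2}\sum\tau(u_i)\le n^{-1/2}$. Take
$g=\frac1n\sum g_i+Vu'$ and $h=Vu''$. By \eqref{e:split},
$\|g\|_0\le1+\tau(u)^{1/2}\le2$ and
$\|h\|\le\|u''\|_*\le\tau(u)+\tau(u)^{2/3}\le2n^{-1/3}$.
\end{proof}

\section{The universal example}\label{s:universal}

\begin{theorem}\label{t:sum}
For every set $\Gamma$, equality holds for $X=\ell^\infty(\Gamma;F)$.
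\end{theorem}

\begin{proof}
The lattice $X$ is Dedekind complete. By Theorem~\ref{t:structure}(c) it
suffices to show that $\Nul(X)=\{0\}$. Let $X_0=\ell^\infty(\Gamma;F_0)$. For
$\varphi\in X^*_+$ let $q(\varphi)$ be the norm of $\varphi$ as a functional
on $X_0$. By \eqref{e:between}, $q(\varphi)\le\|\varphi\|$.

\emph{Step 1: functionals vanishing on $X^*_\sigma$.} We claim that if
$\eta\in X^{**}$ vanishes on $X^*_\sigma$, then
\begin{equation}\label{e:singular}
|\eta(\varphi)|\le2\|\eta\|\,q(\varphi)\qquad(\varphi\in X^*_+).
\end{equation}
Assume that $\|\eta\|=1$ and $0<t<|\eta(\varphi)|$. For every $u\ge0$ we have
$\eta(\varphi-P_u\varphi)=\eta(\varphi)$, so $\|\varphi-P_u\varphi\|>t$.
Starting with $u_0=0$, choose recursively $z_i\ge0$ with
\[
\|z_i\|<1,\qquad(\varphi-P_{u_{i-1}}\varphi)(z_i)>t,\qquad u_i=u_{i-1}+z_i .
\]
The functionals $\varphi_i=(P_{u_i}-P_{u_{i-1}})\varphi$ are positive,
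$\varphi_1+\dots+\varphi_n\le\varphi$, and $\varphi_i(z_i)>t$. Therefore
\[
\varphi(z_1\vee\dots\vee z_n)\ge\sum_{i=1}^n\varphi_i(z_i)>nt.
\]
Applying Proposition~\ref{p:sup} in each coordinate $\gamma\in\Gamma$, we get
$t\le2q(\varphi)+2n^{-1/3}\|\varphi\|$. Now let $n\to\infty$.

\emph{Step 2: a partition.} Let $x=(x_\gamma)\ge0$ with $\|x\|<1$. For each
$\gamma$ choose $l(\gamma)$ for $x_\gamma$ by Proposition~\ref{p:cut}. Let
$R_c$ be the band projection of $X$ that multiplies the coordinate $\gamma$
by $1_{\{\omega_{l(\gamma)}=c\}}$. Then $\sum_cR_c=I$ and
$\|R_cx\|\le16m^{-2/3}$. The sets involved depend only on $\omega$, so
$\|\sum_cR_cg_c\|_{X_0}\le m^{1/2}$ whenever $\|g_c\|_{X_0}\le1$ for all $c$.
Hence
\begin{equation}\label{e:lower}
\sum_{c=1}^mq(R_c^*\varphi)\le m^{1/2}\|\varphi\|\qquad(\varphi\in X^*_+).
\end{equation}

\emph{Step 3: conclusion.} Let $T\in\Nul(X)$ and $\varphi\ge0$. The
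functionals $\eta_c=T^*R_cx$ vanish on $X^*_\sigma$, and
$\|\eta_c\|\le16m^{-2/3}\|T\|$. Since $T$ commutes with the projections
$R_c^*$, we have $(T\varphi)(x)=\sum_c\eta_c(R_c^*\varphi)$. By
\eqref{e:singular} and \eqref{e:lower},
\[
|(T\varphi)(x)|\le32\,m^{-1/6}\|T\|\,\|\varphi\|=\tfrac18\|T\|\,\|\varphi\|.
\]
Splitting arbitrary $x$ and $\varphi$ into positive and negative parts, we
obtain $\|T\|\le\frac12\|T\|$. So $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
Let $\X=\ell^\infty(\N;F)$. With the weights $2^{-n}$ on $\N$, the space
$\N\times\Omega\times[0,1]$ is a standard nonatomic probability space, and so
is isomorphic to $[0,1]$. By Lemma~\ref{l:fatou}, $\X$ is a Banach function
space on it with the Fatou property. Equality holds by Theorem~\ref{t:sum}.
The lattice $M=\ell^\infty(L^1[0,1])$ is a closed sublattice of $\X$ and the
range of a positive contractive projection.

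(a) Let $Y$ be a Banach function space on $[0,1]$ with the Fatou property,
and let $H$ be the positive part of the unit ball of its associate space. By
the Lorentz--Luxemburg theorem~\cite[Chapter~1, Theorem~2.7]{BS},
$\|y\|=\sup_{h\in H}\int|y|h$. Choose a sequence $(h_n)$ that is dense in $H$
for convergence in measure. By Fatou's lemma, $\|y\|=\sup_n\int|y|h_n$. So
$y\mapsto(yh_n)_n$ is a lattice isometry of $Y$ into $M$.

(b) Put $\Y=\X\oplus_\infty M$. Equality fails for $\Y$ by
Example~\ref{ex:mixed} and Lemma~\ref{l:quotient}. Since $M$ is complemented
in $\X$ and isomorphic to $M\oplus M$, the spaces $\X$ and $\Y$ are
isomorphic. The remaining assertion follows from the inclusions
$\X\subseteq\Y\subseteq\X\oplus_\infty\X$, the last lattice being lattice
isometric to $\X$.

(c) Let $\U$ be a free ultrafilter on $\N$. Put
$\theta(f)=\lim_\U\int f_n$, $x=(1,1,\dots)$ and $\varphi=\theta-P_x\theta$.
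For a bounded multiplier $g=(g_n)$ let $\mu(g)=\lim_\U\int|g_n|$. Evaluation
at $x$ gives $\|gP_x\theta\|\ge\mu(g)$. Next, divide $[0,1]$ into $n$ equal
intervals. For one of them, say $A_n$, the function
$z_n=n1_{\Omega\times A_n}$ satisfies $\int|g_n|z_n\ge\int|g_n|$. The vector
$z=(z_n)$ has norm $1$, and $(P_x\theta)(z)=\sup_j\theta(z\wedge jx)=0$. Hence
$\|g\varphi\|\ge\varphi(|g|z)=\theta(|g|z)\ge\mu(g)$. The functionals
$g\varphi$ and $(1-g)P_x\theta$ are disjoint, so
\[
\|g\theta-P_x\theta\|=\|g\varphi-(1-g)P_x\theta\|
\ge\max\{\mu(g),\mu(1-g)\}\ge\tfrac12 .
\]
Thus \eqref{e:D} fails.

It remains to embed an arbitrary Banach lattice $Y$. For $\lambda\in Y^*_+$
with $\|\lambda\|\le1$ let $\Gamma_\lambda$ be the set of decompositions
$\gamma=(\lambda_1,\dots,\lambda_n)$ of $\lambda$ into pairwise disjoint
positive functionals, directed by refinement. Let $\Gamma$ be the disjoint
union of the $\Gamma_\lambda$. Fix pairwise disjoint positive unit vectors
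$e_1,e_2,\dots$ in $L^1[0,1]\subseteq F$, and put
$j_\gamma y=\sum_i\lambda_i(y)e_i$. Then $\|j_\gamma y\|\le\|y\|$. If $\gamma$
refines $(P_{y^+}\lambda,\lambda-P_{y^+}\lambda)$, then each $\lambda_i$
vanishes at $y^-$ or at $y^+$, so
\[
|j_\gamma y|=j_\gamma|y|,\qquad\|j_\gamma y\|=\lambda(|y|).
\]
Let $J$ be the closed ideal of all $(f_\gamma)\in\ell^\infty(\Gamma;F)$ such
that $\lim_{\gamma\in\Gamma_\lambda}\|f_\gamma\|=0$ for every $\lambda$. Then
$y\mapsto(j_\gamma y)+J$ is a lattice isometry of $Y$ into
$\ell^\infty(\Gamma;F)/J$. This quotient has a topologically full center and
satisfies equality, by Theorem~\ref{t:sum} and Lemma~\ref{l:quotient}.
\end{proof}

\begin{remark}
The simplest way to verify Theorem~\ref{t:char}(c) is to find $S\in Z(X)$ for
which both $Sx$ and $(I-S)^*\varphi$ are small. A splitting of this kind is
used for Orlicz spaces in~\cite{DKO}. It is not necessary for equality: the
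pair $x,\varphi$ in the proof of (c) above satisfies $\varphi(x)=0$, but
$\|gx\|+\|(1-g)\varphi\|\ge\mu(g)+\mu(1-g)\ge1$ for every $g$.
\end{remark}

\section{A lattice for which equality is undecidable}\label{s:indep}

\subsection{Rapid ultrafilters}
A free ultrafilter $\U$ on $\N$ is \emph{rapid} if for every increasing
$f:\N\to\N$ it contains a set $\{n_1<n_2<\cdots\}$ with $n_i\ge f(i)$ for all
$i$. Rapid ultrafilters exist under the continuum hypothesis, and Miller
proved that there are none in Laver's model~\cite{Mi}. Related ultrafilters
and measures were used in~\cite{AMR,AMPS} to obtain independence results on
$L$-orthogonal elements of biduals, and our example owes this idea to those
papers.

For a positive null sequence $\varepsilon=(\varepsilon_n)$ let
\[
\mathcal I_\varepsilon=\Bigl\{U\subseteq\N:\ \sum_{n\in U}\varepsilon_n<\infty
\Bigr\}.
\]
It is well known that $\U$ is rapid if and only if it meets every
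$\mathcal I_\varepsilon$. For one direction, choose $f$ so that
$\varepsilon_n\le2^{-i}$ for $n\ge f(i)$. For the other, put $f(0)=0$ and
$\varepsilon_n=1/i$ for $f(i-1)<n\le f(i)$, and take $U\in\U$ with
$\sum_U\varepsilon_n<1$.

\begin{lemma}\label{l:rapid}
Let $\mu$ be a finite, positive, finitely additive measure on all subsets of
$\N$ that vanishes on finite sets. If every $\mathcal I_\varepsilon$ contains
a set of positive measure, then there is a rapid ultrafilter.
\end{lemma}

\begin{proof}
Put $c(\varepsilon)=\sup\{\mu(U):U\in\mathcal I_\varepsilon\}>0$. The
supremum is attained: given a maximizing sequence $(U_j)$, remove a finite
set from each $U_j$ so that $\sum_{U_j}\varepsilon_n\le2^{-j}$, and take the
union.

The infimum $c$ of the numbers $c(\varepsilon)$ is attained as well. Indeed,
choose sequences $\varepsilon^j\le1$ with $c(\varepsilon^j)\to c$, and put
$\delta=\sum_j2^{-j}\varepsilon^j$. Then
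$\mathcal I_\delta\subseteq\mathcal I_{\varepsilon^j}$ for all $j$, so
$c=c(\delta)>0$. Fix $U_0\in\mathcal I_\delta$ with $\mu(U_0)=c$.

For any $\varepsilon$ there is $U\in\mathcal I_{\varepsilon+\delta}$ with
$\mu(U)\ge c$. Since $U\cup U_0\in\mathcal I_\delta$, we have
$\mu(U\cup U_0)\le c$, and so $\mu(U_0\setminus U)=0$. Thus the proper filter
$\{U:\mu(U_0\setminus U)=0\}$ contains all cofinite sets and meets every
$\mathcal I_\varepsilon$. Any ultrafilter extending it is rapid.
\end{proof}

\subsection{The lattice}
Let $L$ be the space of real matrices $y=(y_{nk})_{n,k\ge1}$ with
\[
\|y\|=\max\Bigl\{\sup_n\sum_k|y_{nk}|,\ \ \sup_k\,k^2\limsup_{n\to\infty}
|y_{nk}|\Bigr\}<\infty .
\]
Each map $y\mapsto\limsup_n|y_{nk}|$ is a continuous seminorm on
$\ell^\infty(\ell^1)$. So the unit ball of $L$ is closed in
$\ell^\infty(\ell^1)$, and $L$ is a Banach lattice. A \emph{thin graph} is a
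set
\[
A=\{(n,k(n)):\ n\in U\},\qquad\text{where }U\subseteq\N\text{ and }
\sum_{n\in U}\frac1{k(n)}<\infty .
\]
It meets each column in a finite set, so $\|g1_A\|=\sup_A|g|$ for every
bounded matrix $g$. Let $e\in L$ be the matrix $e_{nk}=k^{-2}$.

\emph{We define $E$ to be the closed ideal of $L$ generated by $e$ and the
indicators of thin graphs.} It is an ideal of $\R^{\N\times\N}$, hence
Dedekind complete.

\begin{proof}[Proof of Theorem~\ref{t:indep}]
\emph{Step 1: if there is a rapid ultrafilter $\U$, then equality fails.} The
formula
\[
\varphi(y)=\lim_{K\to\infty}\ \lim_{n\to\U}\ \sum_{k>K}y_{nk}
\]
defines a positive functional on $E$ with $\varphi(e)=0$. Let $G$ be a finite
set of bounded matrices, and let $\delta>0$. For every $k$ and $g\in G$ we
have $\limsup_n|g_{nk}|\le\|ge\|$. So there are $N_1<N_2<\cdots$ with
\[
|g_{nk}|\le\|ge\|+\delta\qquad(g\in G,\ n\ge N_k).
\]
Put $k(n)=k$ for $N_k\le n<N_{k+1}$. Since $k(n)\to\infty$, there is $U\in\U$
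with $\min U\ge N_1$ such that $A=\{(n,k(n)):n\in U\}$ is a thin graph. Then
$\varphi(1_A)=1$, and $\|g1_A\|\le\|ge\|+\delta$ for $g\in G$. Hence the
convex set $\{z:\varphi(z)\ge1\}$ imitates $e$. Its distance from $J_e$ is
positive, so equality fails by Theorem~\ref{t:char}.

\emph{Step 2: operators in $\Nul(E)$.} Now assume that equality fails. By
Theorem~\ref{t:structure}(c) there is a nonzero $T\in\Nul(E)$.

Let $B\subseteq\N\times\N$ be such that $1_BE\subseteq J_u$ for some $u\ge0$.
The band projection $\psi\mapsto1_B\psi$ of $E^*$ then vanishes on
$J_u^\perp$, so its range lies in $E^*_\sigma$. Consequently
\begin{equation}\label{e:vanish}
(T\psi)(1_By)=(T(1_B\psi))(y)=0\qquad(\psi\in E^*,\ y\in E).
\end{equation}
This applies to every thin graph $B$, with $u=1_B$. It also applies to
$B=H_N:=\{1,\dots,N\}\times\N$, with $u=e$, because finitely supported
matrices are dense in $1_{H_N}E$.

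The matrices $ge$ and $g1_A$, with $g$ bounded and $A$ a thin graph, span a
dense subspace of $E$. Since $T\ne0$ and $(T\psi)(ge)=(T(g\psi))(e)$, there is
$\varphi\ge0$ with $(T\varphi)(e)\ne0$. Replacing $\varphi$ by
$\varphi-P_e\varphi$, we may assume that $\varphi(e)=0$.

\emph{Step 3: a measure.} For $U\subseteq\N$ put
$\mu(U)=\|1_{U\times\N}\varphi\|$. If $y$ and $y'$ are supported on disjoint
sets of rows, then $\|y+y'\|=\max\{\|y\|,\|y'\|\}$. Hence $\mu$ is finitely
additive. It vanishes on finite sets, since $\varphi$ vanishes on $J_e$.

Let $\varepsilon$ be a positive null sequence, and put
$D=\{(n,k):k\varepsilon_n>1\}$. Each column meets $D$ in a finite set, so
\[
\|1_{D\setminus H_N}e\|=\sup_{n>N}\sum_{k>1/\varepsilon_n}k^{-2}
\longrightarrow0\qquad(N\to\infty).
\]
Together with \eqref{e:vanish} for $H_N$, this gives $(T\varphi)(1_De)=0$.
Therefore $(T(1_{D^c}\varphi))(e)=(T\varphi)(e)\ne0$, and the positive
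functional $1_{D^c}\varphi$ is nonzero. It vanishes at $e$, so it is strictly
positive at the indicator of some thin graph. Subsets of thin graphs are thin
graphs. Thus there is a thin graph $A=\{(n,k(n)):n\in U\}$, disjoint from
$D$, with $\varphi(1_A)>0$. Then
\[
\mu(U)\ge\varphi(1_A)>0,\qquad
\sum_{n\in U}\varepsilon_n\le\sum_{n\in U}\frac1{k(n)}<\infty .
\]
By Lemma~\ref{l:rapid} there is a rapid ultrafilter.
\end{proof}

\section{Open problems}\label{s:problems}

\begin{problem}
The lattice $E$ does not have the Fatou property. Is there an explicit
function space with the Fatou property, or an explicit dual Banach lattice,
for which equality is independent of ZFC?
\end{problem}

\begin{problem}
Theorem~\ref{t:char} assumes that the center is topologically full. Does
equality imply this assumption? Wickstead has shown that maximal commutativity
of $Z(X)$ in $L(X)$ does not; see~\cite[Remark~3]{Or}.
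\end{problem}

\begin{thebibliography}{99}

\bibitem{AAK} Y.~A. Abramovich, E.~L. Arenson and A.~K. Kitover,
\emph{Banach $C(K)$-modules and operators preserving disjointness}, Pitman
Research Notes in Mathematics 277, Longman, 1992.

\bibitem{AB} C.~D. Aliprantis and O. Burkinshaw, \emph{Positive operators},
Springer, 2006.

\bibitem{AMPS} A. Avil\'es, G. Mart\'inez-Cervantes, A. Poveda and
L. S\'aenz, \emph{A Banach space with $L$-orthogonal sequences but without
$L$-orthogonal elements}, arXiv:2501.06537.

\bibitem{AMR} A. Avil\'es, G. Mart\'inez-Cervantes and A. Rueda Zoca,
\emph{$L$-orthogonal elements and $L$-orthogonal sequences},
arXiv:2104.05535.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators},
Academic Press, 1988.

\bibitem{DKO} H. Duru, A.~K. Kitover and M. Orhon, \emph{The commutant of the
adjoint center need not be the center of the dual}, arXiv:2611.32262.

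\bibitem{JS} W.~B. Johnson and G. Schechtman, \emph{Sums of independent random
variables in rearrangement invariant function spaces}, Ann. Probab.
\textbf{17} (1989), 789--808.

\bibitem{Lo} G.~Ya. Lozanovskii, \emph{Certain Banach lattices}, Siberian
Math. J. \textbf{10} (1969), 419--431.

\bibitem{MN} P. Meyer-Nieberg, \emph{Banach lattices}, Springer, 1991.

\bibitem{Mi} A.~W. Miller, \emph{There are no $Q$-points in Laver's model for
the Borel conjecture}, Proc. Amer. Math. Soc. \textbf{78} (1980), 103--106.

\bibitem{Or} M. Orhon, \emph{The ideal center of the dual of a Banach
lattice}, Positivity \textbf{14} (2010), 841--847; arXiv:1002.4346.

\bibitem{SS} O. Schramm and J.~E. Steif, \emph{Quantitative noise sensitivity
and exceptional times for percolation}, Ann. of Math. (2) \textbf{171}
(2010), 619--672.

\end{thebibliography}

\end{document}
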